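\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Db}{{\mathbf D^{\mathrm{b}}}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
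\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title{Indecomposability of the Kuznetsov component of a cubic fivefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kuznetsov component of every smooth complex cubic fivefold has no non-trivial semiorthogonal decomposition. In particular it contains no phantom. To an admissible subcategory we attach an autoequivalence of the K3 category of a very general hyperplane section, and we test it on a sheaf coming from a line of the second type. The same method applies to all smooth Gushel--Mukai threefolds and fivefolds.
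\end{abstract}

\maketitle

\section{Introduction}

The derived category of a Fano variety $X$ usually comes with a natural exceptional collection, whose orthogonal is called the Kuznetsov component $\Ku(X)$. A basic question about this category is whether it can be decomposed any further. The question matters in Kuznetsov's approach to rationality, which is formulated in terms of the indecomposable pieces of $\Db(X)$, see \cite{Kuz16}. When $\Ku(X)$ is a connected Calabi--Yau category, Serre duality makes every semiorthogonal decomposition orthogonal, hence trivial, see \cite{Kuz19}. This covers cubic fourfolds and Gushel--Mukai varieties of even dimension. For derived categories of varieties, the argument was extended in \cite{KO15} to the case where the canonical system has a small base locus.

When the Serre functor is not a shift, one has to face phantoms, namely non-zero admissible subcategories with vanishing Grothendieck group. These exist already on rational surfaces \cite{Kra24}. On del Pezzo surfaces they were studied by Pirozhkov \cite{Pir23}, who used the spherical twist that an admissible subcategory induces on an anticanonical curve. The same twist serves to exclude phantoms on some other rational surfaces in \cite{BK25}.

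Here we deal with two families of smooth complex Fano fivefolds: cubics in $\bP^6$, and quadric sections of the Grassmannian $G(2,5)$, i.e.\ ordinary Gushel--Mukai fivefolds. In both cases $X$ is a hypersurface of degree $d$ in a homogeneous sixfold, its Fano index is $d+1$, and $\Ku(X)$ is defined by:
\begin{equation}\label{sodX}
\Db(X)=\langle \Ku(X),\cB,\cB(1),\dots,\cB(d)\rangle .
\end{equation}
The block $\cB$ is given below, together with the relation satisfied by the Serre functor $\sS$ of $\Ku(X)$. We write $\cU$ for the tautological subbundle of rank $2$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$X$ & sixfold & $d$ & $\cB$ & Serre functor\\
\hline\hline
cubic & $\bP^6$ & $3$ & $\langle \cO_X\rangle$ & $\sS^3\simeq[7]$\\
\hline
Gushel--Mukai & $G(2,5)$ & $2$ & $\langle \cO_X,\cU^\vee\rangle$ & $\sS^2\simeq[4]$
\end{tabular}
\end{center}

For cubic fivefolds, Serre-invariant stability conditions on $\Ku(X)$ were constructed in \cite{Liu25}, and shown to form a single orbit in \cite{ALT26}. As far as we know, the question of indecomposability was open. The Euler form does not answer it: the numerical Grothendieck group contains a class $v$ with $\chi(v,v)=-1$, so it does split semiorthogonally. Our main result is:

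\begin{maintheorem}\label{thm:cubic}
Let $X\subset\bP^6$ be a smooth cubic fivefold. Then the only admissible subcategories of $\Ku(X)$ are $0$ and $\Ku(X)$. In particular $\Ku(X)$ contains no phantom, and the decomposition
\[
\Db(X)=\langle \Ku(X),\cO_X,\cO_X(1),\cO_X(2),\cO_X(3)\rangle
\]
admits no refinement.
\end{maintheorem}

No generality assumption is made on $X$. The second family gives the following, which together with the Calabi--Yau case answers the question for Gushel--Mukai varieties of every dimension at least $3$.

\begin{maintheorem}\label{thm:GM}
Let $X$ be a smooth Gushel--Mukai variety of dimension $3$ or $5$, ordinary or special. Then the only admissible subcategories of $\Ku(X)$ are $0$ and $\Ku(X)$.
\end{maintheorem}

The proofs use Pirozhkov's idea of twisting on an anticanonical divisor, with a noncommutative K3 surface in place of the elliptic curve. A hyperplane section $Y$ of one of our fivefolds is not anticanonical. However, because the index is congruent to $1$ modulo $d$, the category $\Ku(Y)$ behaves as an anticanonical divisor of $\Ku(X)$. So every admissible subcategory of $\Ku(X)$ induces an autoequivalence of $\Ku(Y)$. If $Y$ is very general, then $\Ku(Y)$ has no spherical objects, and its autoequivalences are strongly constrained, as in \cite{HMS08,Huy17}. We show that these constraints force indecomposability as soon as one stable object of minimal type in $\Ku(Y)$ is obstructed in the direction normal to $Y$, and we construct such an object. The argument needs a Calabi--Yau category of dimension $2$, so it gives no information on cubics of dimension greater than $5$.

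The article is structured in the following way. Section \ref{section:K3} deals with K3 categories whose numerical lattice is positive definite. Section \ref{section:twist} contains an abstract criterion for indecomposability. In Section \ref{section:cut} we apply it to the restriction to a hyperplane section, reducing the problem to the construction of one sheaf. This sheaf is obtained from a line in Section \ref{section:cubic}, which proves Theorem \ref{thm:cubic}, and from a pencil of conics in Section \ref{section:GM}, which proves Theorem \ref{thm:GM}.

\section{Small objects in a definite K3 category}\label{section:K3}

After fixing notation, we single out a class of stable objects that can be recognised without mentioning stability. We then check that these objects span the category and that they detect an orientation of its numerical lattice.

\subsection{Setting}

We work over $\bC$. All our categories are admissible subcategories of derived categories of smooth projective varieties. They are saturated \cite{BV03}, so they have Serre functors and the components of their semiorthogonal decompositions are admissible. The projection functors are of Fourier--Mukai type \cite{Kuz11}, and cones of natural transformations are taken at the level of kernels. We write $\Phi^!$ for the right adjoint of a functor $\Phi$ and $\sS_\cC$ for the Serre functor of $\cC$.

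We denote by $\rN(\cC)$ the quotient of $K_0(\cC)$ by the kernel of the Euler form $\chi$, and by $v(E)\in\rN(\cC)$ the class of an object $E$. Functors with adjoints act on these groups, and $\cC=\langle\cA_1,\cA_2\rangle$ gives $\rN(\cC)=\rN(\cA_1)\oplus\rN(\cA_2)$. We refer to \cite{Bri07} for stability conditions.

\begin{definition}\label{def:definite}
We say that $\cK$ is a \emph{definite K3 category} if:
\begin{enumerate}[label=\roman*)]
\item its Serre functor is $[2]$;
\item the group $\rN(\cK)$ with the pairing $(v,w)=-\chi(v,w)$ is isometric to one of the positive definite root lattices $A_2$ or $A_1\oplus A_1$;
\item there is a stability condition on $\cK$ whose central charge is an isometry $Z\colon\rN(\cK)\otimes\bR\to\bC$, and every primitive vector of $\rN(\cK)$ is the class of a stable object.
\end{enumerate}
\end{definition}

For the rest of this section we fix such a category and such a stability condition. We write $\phi(E)$ for the phase of a semistable object $E$, so that $Z(E)\in\bR_{>0}\,e^{i\pi\phi(E)}$. By Serre duality, for semistable $E$ and $E'$ we have:
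\begin{equation}\label{window}
\Ext^k(E,E')\neq0\quad\Longrightarrow\quad 0\le\phi(E')+k-\phi(E)\le2 .
\end{equation}
Recall also that a non-zero morphism between stable objects of the same phase is an isomorphism.

We call $v\in\rN(\cK)$ \emph{short} if $0<v^2\le4$. Short vectors are primitive. There are $2r$ of them, with $r=3$ for $A_2$ and $r=4$ for $A_1\oplus A_1$, and their rays cut the plane into sectors of angle $\pi/r$. Two short vectors bounding the same sector are called \emph{adjacent}. Their pairing is positive.

\subsection{Small objects}

We say that $E\in\cK$ is \emph{small} if $E\ne0$ and $\ext^1(E,E)<8$. Autoequivalences obviously preserve small objects. The next lemma is a standard application of an inequality of Mukai, cf.\ \cite[Section 2]{HMS08}.

\begin{lemma}\label{lemma:small}
An object $E$ is small if and only if it is stable and $v(E)$ is short.
\end{lemma}

\begin{proof}
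Suppose first that $E$ is semistable. By \eqref{window} and Serre duality we have:
\begin{equation}\label{ext1}
\ext^1(E,E)=2\dim\Hom(E,E)+v(E)^2\ge4 .
\end{equation}
If $E$ is stable this equals $2+v(E)^2$, so $E$ is small exactly when $v(E)$ is short, the lattice being even. If $E$ is strictly semistable, then $v(E)$ is a sum of two non-zero lattice vectors on the same ray. So $v(E)^2\ge8$ and $E$ is not small.

Now consider a triangle $E_1\to E\to E_2$ with $\Hom(E_1,E_2)=0$. The complex $\RHom(E,E)$ has a filtration with factors
\[
\RHom(E_2,E_1),\qquad\RHom(E_1,E_1)\oplus\RHom(E_2,E_2),\qquad\RHom(E_1,E_2).
\]
In its spectral sequence, the only differentials involving the degree $1$ part of the middle factor are:
\[
\Hom(E_1,E_2)\to\Ext^1(E_1,E_1)\oplus\Ext^1(E_2,E_2)\to\Ext^2(E_2,E_1).
\]
The outer terms are dual to each other, so both vanish, and $\ext^1(E,E)\ge\ext^1(E_1,E_1)+\ext^1(E_2,E_2)$. By induction and \eqref{ext1}, an object with $n$ Harder--Narasimhan factors has $\ext^1(E,E)\ge4n$. Hence small objects are semistable.
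\end{proof}

In particular every short vector is the class of a small object. The phases of small objects form a coset of $\frac1r\bZ$ in $\bR$.

\begin{lemma}\label{lemma:span}
For every non-zero $F\in\cK$ there is a small object $E$ with $\Hom(F,E)\ne0$.
\end{lemma}

\begin{proof}
Let $F_0$ be the Harder--Narasimhan factor of $F$ of least phase $\psi$. We have a triangle $F'\to F\to F_0$, where all factors of $F'$ have phase greater than $\psi$. Since $1/r<1/2$, there is a small object $E$ with
\[
\psi+\tfrac12<\phi(E)<\psi+1 .
\]
The vectors $v(F_0)$ and $v(E)$ form an obtuse angle, so $\chi(F_0,E)>0$. By \eqref{window} the space $\Ext^k(F_0,E)$ vanishes for $k\ne0,1$. Therefore $\Hom(F_0,E)\neq0$. This space injects into $\Hom(F,E)$, because comparing phases gives $\Hom(F'[1],E)=0$.
\end{proof}

\subsection{Autoequivalences act by rotations}

For non-special cubic fourfolds the following fact is contained in \cite[Theorem 1.2]{Huy17}. We give a direct proof, valid for both lattices.

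\begin{lemma}\label{lemma:rotation}
Every exact autoequivalence $\sT$ of $\cK$ acts on the plane $\rN(\cK)\otimes\bR$ by a rotation.
\end{lemma}

\begin{proof}
The action is an isometry, so we have to exclude reflections. Choose small objects $E_0,\dots,E_r$ with $\phi(E_{j+1})=\phi(E_j)+1/r$ and $E_r=E_0[1]$. We have $\chi(E_j,E_{j+1})<0$, so \eqref{window} gives $\Ext^1(E_j,E_{j+1})\ne0$.

The objects $\sT(E_j)$ are small, hence stable. Put $\delta_j=\phi(\sT(E_{j+1}))-\phi(\sT(E_j))$. Since $\Ext^1(\sT(E_j),\sT(E_{j+1}))\ne0$, we get $|\delta_j|\le1$ from \eqref{window}. If $\sT$ acts by a reflection, then $\delta_j\equiv-1/r$ modulo $2$, so $\delta_j=-1/r$ and $\delta_0+\dots+\delta_{r-1}=-1$. But this sum equals $1$, as $\sT(E_r)\simeq\sT(E_0)[1]$.
\end{proof}

\section{Twisting along an admissible subcategory}\label{section:twist}

The aim of this section is Theorem \ref{thm:criterion}, a lower bound for the numerical rank of admissible subcategories in presence of a suitable functor to a definite K3 category.

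\subsection{Anticanonical functors}

The cotwist $\sC_\Psi$ and the twist $\sT_\Psi$ of a functor $\Psi\colon\cC\to\cK$ are defined by the triangles:
\begin{equation}\label{twists}
\sC_\Psi\to\id_\cC\to\Psi^!\Psi,\qquad\Psi\Psi^!\to\id_\cK\to\sT_\Psi .
\end{equation}
The functor $\Psi$ is \emph{spherical} if both are equivalences. We call $\Psi$ \emph{anticanonical} if it is spherical and $\sC_\Psi$ is a shift of $\sS_\cC$. The model is the restriction to an anticanonical divisor. We need the following result of Addington.

\begin{proposition}[\cite{Add16}, see also \cite{HS16} and {\cite[Appendix A]{KP21}}]\label{prop:addington}
If $\Psi\colon\cC\to\cK$ is anticanonical, then its restriction to any admissible subcategory of $\cC$ is spherical.
\end{proposition}

In the formulation of \cite[Theorem 4.14]{HS16}, a spherical functor on $\cC=\langle\cA_1,\cA_2\rangle$ is spherical on both components provided that $\cC=\langle\sC_\Psi(\cA_2),\cA_1\rangle$. For an anticanonical functor this condition is automatic by Serre duality.

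\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $\Psi\colon\cC\to\cK$ be an anticanonical functor to a definite K3 category. Assume that:
\begin{enumerate}[label=\roman*)]
\item\label{H1} $\Psi$ sends non-zero objects to non-zero objects;
\item\label{H2} there is a non-zero morphism $u_0\colon E_0\to E_0'$ of small objects, with $E_0'\not\simeq E_0[2]$ and $\Psi^!(u_0)=0$.
\end{enumerate}
Then every admissible subcategory $\cA\subset\cC$ with $\rk\rN(\cA)\le1$ is zero. In particular, if $\rk\rN(\cC)\le3$, the only admissible subcategories of $\cC$ are $0$ and $\cC$.
\end{theorem}

\begin{proof}
Let $\alpha\colon\cA\to\cC$ be the inclusion. Put $\Phi=\Psi\alpha$, so that $\Phi^!=\alpha^!\Psi^!$. By Proposition \ref{prop:addington}, the twist $\sT=\sT_\Phi$ is an autoequivalence of $\cK$.

\medskip
\noindent\textit{Step 1: $\sT$ acts trivially on $\rN(\cK)$.} By \eqref{twists} it acts as $1-\Phi\Phi^!$. The endomorphism $\Phi\Phi^!$ factors through $\rN(\cA)$, so it has rank at most $1$. Thus $\sT$ fixes a non-zero vector. By Lemma \ref{lemma:rotation} it is a rotation, hence the identity.

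\medskip
\noindent\textit{Step 2: if $u\colon E\to E'$ is a non-zero morphism of small objects with $E'\not\simeq E[2]$ and $\Phi^!(u)=0$, then $\Phi^!(E)=0$.}
Serre duality provides a non-zero morphism $E'\to E[2]$. These two objects are stable and not isomorphic, so $\phi(E')<\phi(E)+2$.

The composition of the counit $\Phi\Phi^!(E)\to E$ with $u$ corresponds by adjunction to $\Phi^!(u)$, so it vanishes. Hence $u$ factors as
\[
E\xrightarrow{\ \tau\ }\sT(E)\longrightarrow E',
\]
where $\tau$ is the morphism of \eqref{twists}. Both arrows are non-zero. The object $\sT(E)$ is small, hence stable, and we get:
\[
\phi(E)\le\phi(\sT(E))\le\phi(E')<\phi(E)+2 .
\]
By Step 1 the difference $\phi(\sT(E))-\phi(E)$ is an even integer. So it is zero, and $\tau$ is an isomorphism. Therefore $\Phi\Phi^!(E)=0$, and $\Hom(\Phi^!(E),\Phi^!(E))=\Hom(\Phi\Phi^!(E),E)=0$.

\medskip
\noindent\textit{Step 3: $\Phi^!$ kills all small objects.} By \ref{H2} and Step 2 we have $\Phi^!(E_0)=0$. Suppose that $\Phi^!$ kills a small object $E'$, and let $E$ be any small object whose class is adjacent to $v(E')$. Since $\chi(E,E')\ne0$, there is a non-zero morphism $u\colon E\to E'[k]$ for some $k$. We have $\Phi^!(u)=0$, and $E'[k]\not\simeq E[2]$ because $v(E)\ne\pm v(E')$. So $\Phi^!(E)=0$ by Step 2. Every short vector is the class of a small object, so starting from $v(E_0)$ and going once around the $2r$ short vectors we reach all small objects.

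\medskip
\noindent\textit{Step 4: conclusion.} Take $F\in\cA$. For every small object $E$ we have
\[
\Hom(\Psi(F),E)=\Hom(F,\Phi^!(E))=0 .
\]
Lemma \ref{lemma:span} gives $\Psi(F)=0$, so $F=0$ by \ref{H1}. This proves $\cA=0$. Finally, if $\cC=\langle\cA_1,\cA_2\rangle$ and $\rk\rN(\cC)\le3$, then one of the two components has numerical rank at most $1$, hence is zero.
\end{proof}

\section{Cutting with a hyperplane}\label{section:cut}

From now on $X$ is a smooth cubic fivefold or a smooth quadric section of $G(2,5)$, with $d$ and $\cB$ as in the introduction. We let $i\colon Y\to X$ be a very general hyperplane section, and we keep the notation $\cB$ for the restricted block. We have:
\begin{equation}\label{sodY}
\Db(Y)=\langle\Ku(Y),\cB,\dots,\cB(d-1)\rangle .
\end{equation}
We are going to check the hypotheses of Theorem \ref{thm:criterion} for the restriction functor, leaving for later the construction of the sheaf needed for \ref{H2}.

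\subsection{The K3 category of the section}

\begin{lemma}\label{lemma:definite}
We have $\rk\rN(\Ku(X))\le2$, and $\Ku(Y)$ is a definite K3 category.
\end{lemma}

\begin{proof}
By the Lefschetz theorem, the even cohomology of $X$ has dimension $6$ in the cubic case and $8$ in the Gushel--Mukai case. The decomposition \eqref{sodX} contains respectively $4$ and $6$ exceptional objects, whence the first statement.

The Serre functor of $\Ku(Y)$ is $[2]$, see \cite{Kuz19,KP18}. The monodromy of the family of smooth hyperplane sections of $X$ acts irreducibly on the vanishing part of $H^4(Y,\bQ)$, and this part has $h^{3,1}=1$. So for very general $Y$ it contains no non-zero Hodge class, see \cite[Chapter 3]{Voi03}. Then the space of Hodge classes of $Y$ has dimension $5$, respectively $6$, and \eqref{sodY} gives $\rk\rN(\Ku(Y))\le2$. On the other hand, $\rN(\Ku(Y))$ is an even lattice containing $A_2$ in the cubic case \cite{AT14} and $A_1\oplus A_1$ in the Gushel--Mukai case \cite{KP18,PPZ22}. Neither lattice has a proper even overlattice, so we have equality.

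By \cite{BLMS23,BLM21} in the cubic case and \cite{PPZ22} in the Gushel--Mukai case, there is a connected component of the space of full numerical stability conditions on $\Ku(Y)$ with the following property. For every primitive $v$ with $v^2\ge-2$, and every $\sigma$ in this component which is generic with respect to $v$, there is a $\sigma$-stable object of class $v$. By Bridgeland's deformation theorem we can choose $\sigma$ in this component so that $Z\colon\rN(\Ku(Y))\otimes\bR\to\bC$ is bijective. Acting by $\widetilde{\mathrm{GL}}{}_2^+(\bR)$ we can make $Z$ an isometry. Now two classes with the same phase are proportional, so $\sigma$ is generic with respect to all primitive vectors.
\end{proof}

\subsection{Restriction is anticanonical}

\begin{lemma}\label{lemma:anticanonical}
The pull-back $i^*$ induces an anticanonical functor $\Psi\colon\Ku(X)\to\Ku(Y)$ which sends non-zero objects to non-zero objects. Its twist satisfies $\sT_\Psi^{\,d}\simeq[2d-2]$.
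\end{lemma}

\begin{proof}
The functor $i^*\colon\Db(X)\to\Db(Y)$ is spherical, with cotwist $-\otimes\cO_X(-1)$ and twist $-\otimes\cO_Y(-1)[2]$. The rectangular part of \eqref{sodX} has length equal to the index of $X$. So \cite[Theorem 1.1]{KP21} applies. It says that $i^*$ takes $\Ku(X)$ to $\Ku(Y)$, that the induced functor $\Psi$ is spherical, and that
\[
\sS_{\Ku(Y)}\simeq\sT_\Psi^{\,d}[4-2d].
\]
As $\sS_{\Ku(Y)}\simeq[2]$, we get the formula for $\sT_\Psi^{\,d}$.

Let $\iota\colon\Ku(X)\to\Db(X)$ be the inclusion and $\iota^*$ its left adjoint. Consider the rotation functor $\sO(F)=\iota^*(F(1))$. By \cite[Section 3]{Kuz19}, applied to $X$ as a divisor of degree $d$ in $\bP^6$ or $G(2,5)$, this is an autoequivalence of $\Ku(X)$ and we have:
\[
\sO^d\simeq[2],\qquad\sS_{\Ku(X)}\simeq\sO^{-d-1}[5].
\]
Hence $\sS_{\Ku(X)}\simeq\sO^{-1}[3]$. On the other hand $\Psi^!=\iota^!i_*$, so the triangle $F(-1)\to F\to i_*i^*F$ gives $\sC_\Psi(F)=\iota^!(F(-1))$. This functor is right adjoint to $\sO$. Therefore $\sC_\Psi\simeq\sO^{-1}\simeq\sS_{\Ku(X)}[-3]$.

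Finally, suppose that $F\in\Ku(X)$ has $i^*F=0$. The support of $F$ misses the ample divisor $Y$, so it is finite. Then $H^\bullet(X,F)=0$ forces $F=0$.
\end{proof}

\subsection{The linkage class}

For $E\in\Db(Y)$ there is a triangle, functorial in $E$:
\begin{equation}\label{linkage}
E(-1)[1]\to i^*i_*E\to E\xrightarrow{\ \epsilon_E\ }E(-1)[2].
\end{equation}
Following \cite[Section 3]{KM09}, we call $\epsilon_E$ the \emph{linkage class} of $E$. For $F\in\Db(X)$ the counit $i^*i_*i^*F\to i^*F$ is split by the unit, so $\epsilon_{i^*F}=0$. By functoriality, the linkage class vanishes on all direct summands of $i^*F$.

\begin{lemma}\label{lemma:reduction}
If $\Ku(Y)$ contains a small object $K$ with $\epsilon_K\ne0$, then the only admissible subcategories of $\Ku(X)$ are $0$ and $\Ku(X)$.
\end{lemma}

\begin{proof}
In view of Lemmas \ref{lemma:definite} and \ref{lemma:anticanonical}, we only have to check hypothesis \ref{H2} of Theorem \ref{thm:criterion}. Consider the triangle
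\[
\Psi\Psi^!(K)\to K\xrightarrow{\ u_0\ }\sT_\Psi(K).
\]
The object $\sT_\Psi(K)$ is small. The composition of $u_0$ with the counit is zero, which by adjunction means $\Psi^!(u_0)=0$. If $u_0$ were zero, then $K$ would be a direct summand of $i^*\Psi^!(K)$, contradicting $\epsilon_K\ne0$. If we had $\sT_\Psi(K)\simeq K[2]$, then Lemma \ref{lemma:anticanonical} would give $K[2d]\simeq K[2d-2]$, which is absurd.
\end{proof}

In both families, $K$ will be obtained from a sheaf $G$ supported on a subvariety of $Y$. The next lemma lists what has to be checked.

\begin{lemma}\label{lemma:transfer}
Let $R\to G\xrightarrow{\delta}K[k]$ be a triangle in $\Db(Y)$, where $G$ and $K$ are sheaves, $K\in\Ku(Y)$ and $R\in\langle\cB,\dots,\cB(d-1)\rangle$. Assume that:
\begin{enumerate}[label=\roman*)]
\item\label{T1} $\Hom(G,G)=\bC$ and $\Hom(G,R)=\Ext^1(G,R)=0$;
\item\label{T2} $\chi(G,G)-\chi(G,R)=-2$;
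\item\label{T3} $\Ext^2(G,R(-1))=0$ and $\epsilon_G\ne0$.
\end{enumerate}
Then $K$ is small and $\epsilon_K\neq0$.
\end{lemma}

\begin{proof}
Since $\Ext^\bullet(R,K)=0$, we have $\Ext^\bullet(K,K)\simeq\Ext^\bullet(G,K[k])$. So \ref{T1} gives $\Hom(K,K)=\bC$ and \ref{T2} gives $\chi(K,K)=-2$. As $K$ is a sheaf, Serre duality in $\Ku(Y)$ shows that $\Ext^\bullet(K,K)$ lives in degrees $0,1,2$, with $\Ext^2(K,K)=\bC$. Hence $\ext^1(K,K)=4$.

By \ref{T3}, composition with $\delta(-1)$ is injective on $\Ext^2(G,G(-1))$. By functoriality of the linkage class we get
\[
\epsilon_{K[k]}\circ\delta=\delta(-1)[2]\circ\epsilon_G\ne0 .
\]
Therefore $\epsilon_K\ne0$.
\end{proof}

\section{Proof of indecomposability for cubic fivefolds}\label{section:cubic}

In this section $X$ is a cubic fivefold. We first find a line of $Y$ with non-zero linkage class, and then move it into $\Ku(Y)$.

\subsection{A line that changes type}

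A line $\ell$ on a smooth cubic hypersurface of dimension $n\ge3$ is of the \emph{first type} if its normal bundle is $\cO_\ell(1)^{\oplus n-3}\oplus\cO_\ell^{\oplus2}$. Otherwise the normal bundle is $\cO_\ell(1)^{\oplus n-2}\oplus\cO_\ell(-1)$, and $\ell$ is of the \emph{second type}. On every smooth cubic, the lines of the second type form a non-empty family of dimension $n-2$, see \cite{CG72} and \cite[Chapter 2, Section 2]{Huy23}.

\begin{lemma}\label{lemma:line}
There is a line $\ell\subset Y$ such that $G=\cO_\ell(1)$ has $\epsilon_G\ne0$.
\end{lemma}

\begin{proof}
The pairs formed by a line of the second type on $X$ and a hyperplane of $\bP^6$ containing it depend on $3+4=7$ parameters. So a general hyperplane contains at most a one-dimensional family of such lines. The lines of the second type on $Y$ form a surface. Hence there is a line $\ell$ which is of the second type on $Y$ and of the first type on $X$. For this line:
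\begin{equation}\label{same}
h^0(\cN_{\ell/Y}(-1))=h^0(\cN_{\ell/X}(-1))=2 .
\end{equation}
Apply $\Hom_Y(-,G(-1))$ to the triangle \eqref{linkage} for $G$. We obtain the exact sequence:
\[
0\to\Ext^1_Y(G,G(-1))\to\Ext^1_X(i_*G,i_*G(-1))\to\Hom(G(-1),G(-1))\to\Ext^2_Y(G,G(-1)),
\]
whose last map sends the identity to $\pm\epsilon_G$. Since $\cO_\ell(-1)$ is acyclic, the first two spaces are $H^0(\cN_{\ell/Y}(-1))$ and $H^0(\cN_{\ell/X}(-1))$. By \eqref{same} the first map is bijective, so the last one is injective.
\end{proof}

\subsection{End of the proof}

We use the sheaf attached to a line in \cite{KM09}, defined by:
\[
0\to K\to\cO_Y^{\oplus4}\to\cI_{\ell/Y}(1)\to0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Take $\ell$ and $G$ as in Lemma \ref{lemma:line}. The surjection above induces an isomorphism in cohomology, and the sheaves $\cI_{\ell/Y}$, $\cI_{\ell/Y}(-1)$, $\cO_Y(-1)$, $\cO_Y(-2)$ are acyclic. Hence $K$, $K(-1)$ and $K(-2)$ are acyclic, i.e.\ $K\in\Ku(Y)$.

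Let $R$ be the complex $\cO_Y^{\oplus4}\to\cO_Y(1)$, placed in degrees $-1$ and $0$. Its cohomology sheaves are $K$ and $G$, so we have a triangle $R\to G\to K[2]$. Since $\omega_Y\simeq\cO_Y(-3)$, Serre duality gives $\Ext^p(G,\cO_Y(t))\simeq H^{4-p}(\cO_\ell(-2-t))^\vee$. Explicitly:
\[
\Ext^\bullet(G,\cO_Y(1))=\bC^2[-3],\qquad\Ext^\bullet(G,\cO_Y)=\bC[-3],\qquad\Ext^\bullet(G,\cO_Y(-1))=0 .
\]
It follows that $\Ext^\bullet(G,R)$ is concentrated in degrees $2$ and $3$, with $\chi(G,R)=4-2=2$, and that $\Ext^\bullet(G,R(-1))=\bC[-3]$. Moreover $G$ is simple, and $\chi(G,G)=0$ because $G$ is supported on a curve in a fourfold.

All the hypotheses of Lemma \ref{lemma:transfer} hold, so $K$ is small and $\epsilon_K\ne0$. We conclude by Lemma \ref{lemma:reduction}.
\end{proof}

\section{Gushel--Mukai varieties}\label{section:GM}

We now let $X$ be a smooth quadric section of $G(2,V_5)$, with $V_5\simeq\bC^5$. The line is replaced here by a pencil of conics on a quartic del Pezzo surface. For the relation between conics on $Y$ and objects of $\Ku(Y)$, see \cite{GLZ24}.

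\subsection{A pencil of conics}

Choose a general hyperplane $V_4\subset V_5$ and put $M=X\cap G(2,V_4)$. This is the zero locus of a general section of $\cU^\vee$, so it is a smooth threefold, cut out by two quadrics $q_1,q_2$ in $\bP^5=\bP(\wedge^2V_4)$. We choose the very general hyperplane $H$ defining $Y$ after $V_4$. Then $Q=G(2,V_4)\cap H$ is a smooth quadric threefold and $S=M\cap H\subset Q$ is a smooth quartic del Pezzo surface. We denote the inclusions by $j\colon S\to Y$ and $\kappa\colon S\to M$. We have:
\[
\omega_S\simeq\cO_S(-1),\qquad\cN_{S/Y}\simeq\cU^\vee|_S,\qquad\cU^\vee\simeq\cU(1).
\]

The surface $S$ has ten conic fibrations $\pi\colon S\to\bP^1$. We call the line bundles $L=\pi^*\cO_{\bP^1}(1)$ \emph{conic classes}. Writing $S$ as the blow-up of the plane in five points, they are $h-e_a$ and $-K_S-(h-e_a)$ for $1\le a\le5$. So they span $H^1(\Omega_S)$, and $L^{-1}(1)$ is a conic class whenever $L$ is.

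\begin{lemma}\label{lemma:acyclic}
For every conic class $L$, the bundles $\cU|_S$, $L\otimes\cU$, $L(-1)$ and $L\otimes\cU(-1)$ on $S$ are acyclic.
\end{lemma}

\begin{proof}
The quadric $Q$ contains no plane, so each fibre of $\pi$ is the intersection of $Q$ with a plane. Thus it is a linear section of codimension $3$ of $G(2,V_4)$. By the Borel--Weil--Bott theorem, $\cU(-t)$ is acyclic on $G(2,V_4)$ for $0\le t\le3$. The Koszul complex shows that $\cU$ is acyclic on each fibre, hence $\mathrm R\pi_*(\cU|_S)=0$. This proves that $\cU|_S$ and $L\otimes\cU$ are acyclic.

By Serre duality, the other two statements are equivalent to the acyclicity of $L^{-1}=\pi^*\cO_{\bP^1}(-1)$ and of $L^{-1}(1)\otimes\cU$. The former is clear. The latter is the case just treated, for the conic class $L^{-1}(1)$.
\end{proof}

\begin{lemma}\label{lemma:conic}
There is a conic class $L$ such that $G=j_*L$ has $\epsilon_G\ne0$.
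\end{lemma}

\begin{proof}
Let $\nu\in\Ext^1(\Omega_S,\cO_S(-1))$ be the class of the conormal sequence of $S$ in $M$. We claim that $\nu\ne0$. Otherwise $\cT_M(-1)|_S$ has a non-zero section. By the Euler sequence and $H^1(\cO_S(-1))=0$, this section comes from a non-zero vector $w\in\wedge^2V_4$, and the linear forms $\partial_wq_1$, $\partial_wq_2$ vanish on $S$. So these forms are multiples of the equation of $H\cap\bP^5$. They are not both zero, as $M$ is not a cone, so $[w]$ determines $H\cap\bP^5$. Moreover some quadric of the pencil spanned by $q_1,q_2$ is singular at $[w]$. Since $M$ is smooth, there are only six such points $[w]$. This leaves finitely many possibilities for $H\cap\bP^5$, and the claim follows as $H$ is general.

For a line bundle $L$ on $S$, let $\epsilon'_L\in\Ext^2_S(L,L(-1))=H^2(\omega_S)$ be its linkage class with respect to $\kappa$. By \cite[Theorem 3.2]{KM09}, the linkage class is the composition of the Atiyah class with $\nu$. So, up to a non-zero constant, $\epsilon'_L$ is the Serre duality pairing of $\nu\in\Ext^1(\Omega_S,\omega_S)$ with $c_1(L)\in H^1(\Omega_S)$. This pairing is perfect and the conic classes span $H^1(\Omega_S)$. Hence $\epsilon'_L\ne0$ for some conic class $L$.

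Put $G=j_*L$. The subvarieties $M$ and $Y$ of $X$ meet transversally along $S$, so base change gives $i^*i_*G\simeq j_*\kappa^*\kappa_*L$. If $\epsilon_G=0$, this complex is the direct sum of its shifted cohomology sheaves, which means that $j_*(\epsilon'_L)=0$. However, the map
\[
j_*\colon H^2(\cO_S(-1))=\Ext^2_S(L,L(-1))\to\Ext^2_Y(G,G(-1))
\]
is an edge map of the local-to-global spectral sequence. Its kernel is a quotient of $H^0(\cN_{S/Y}(-1))=H^0(\cU|_S)$, which vanishes by Lemma \ref{lemma:acyclic}. Therefore $\epsilon_G\ne0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:GM}]
We first treat the fivefold $X$ fixed above. Take $L$ and $G$ as in Lemma \ref{lemma:conic}. We have $H^\bullet(L)=H^0(L)=\bC^2$, and $L$ is globally generated. Define $K$ by:
\[
0\to K\to\cO_Y^{\oplus2}\to G\to0 .
\]
The sheaf $K$ is acyclic. So are $K\otimes\cU$, $K(-1)$ and $K\otimes\cU(-1)$, by Lemma \ref{lemma:acyclic} and the exceptionality of the collection $(\cO_Y,\cU^\vee,\cO_Y(1),\cU^\vee(1))$. Hence $K\in\Ku(Y)$.

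We apply Lemma \ref{lemma:transfer} with $R=\cO_Y^{\oplus2}$ and $k=1$. Condition \ref{T1} holds because $G$ is a line bundle on a smooth connected subvariety of codimension $2$. The class $c_2(\cU^\vee)$ on $G(2,V_4)$ is that of a plane, so it has degree $2$ on $S$. Using $\omega_Y\simeq\cO_Y(-2)$ and the relations $L^2=0$, $L\cdot K_S=-2$, $K_S^2=4$, we find:
\begin{align*}
\chi(G,G)&=\deg c_2(\cN_{S/Y})=2,\\
\chi(G,\cO_Y)&=\chi(L(-2))=1+\tfrac12(L+2K_S)\cdot(L+K_S)=2 .
\end{align*}
This gives \ref{T2}. Finally, $\Ext^2(G,\cO_Y(-1))\simeq H^2(L(-1))^\vee$ vanishes by Lemma \ref{lemma:acyclic}, which together with Lemma \ref{lemma:conic} gives \ref{T3}. So $K$ is small and $\epsilon_K\ne0$. Lemma \ref{lemma:reduction} proves the theorem for ordinary Gushel--Mukai fivefolds.

Now let $X'$ be any smooth Gushel--Mukai variety of dimension $3$ or $5$. By \cite[Section 3]{DK18}, it determines a Lagrangian subspace $A\subset\wedge^3\bC^6$ without decomposable vectors. Moreover, the choice of a general hyperplane of $\bC^6$ produces a smooth ordinary Gushel--Mukai fivefold $X$ with the same Lagrangian. By \cite[Theorem 1.6]{KP23}, smooth Gushel--Mukai varieties with the same Lagrangian and with dimensions of the same parity have equivalent Kuznetsov components. Hence $\Ku(X')\simeq\Ku(X)$, and we are done.
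\end{proof}

\end{document}
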